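\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Knot exteriors with all possible essential surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct infinitely many prime knots whose exteriors contain, at the same time, meridional, longitudinal and closed essential surfaces of every possible topological type except the annulus. This exception is necessary. We also construct infinitely many hyperbolic knots in the $3$-sphere whose exteriors contain all but finitely many of the compact surfaces that are essential in some hyperbolic knot exterior. These include longitudinal surfaces of every positive genus and every number of boundary components. Finally, we show that no hyperbolic knot exterior contains them all.
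\end{abstract}

\maketitle

\section{Introduction}

A single knot exterior can contain essential surfaces of infinitely many topological types, and it is natural to ask how large this set of types can be. We say that a connected surface has \textit{type} $(g,b)$ if it has genus $g$ and $b$ boundary components. Lyon \cite{Lyon} found knot exteriors with closed essential surfaces, and with incompressible Seifert surfaces, of unbounded genus. Building on \cite{N15,N16}, Nogueira \cite{N18} obtained prime satellite knots with meridional essential surfaces of every type $(g,2n)$, $n\geq1$, other than the annulus. In \cite{N21} he obtained hyperbolic knots with the same property. An odd number of boundary components forces the longitudinal slope, and Eudave-Mu\~noz \cite{EM} showed that every odd number occurs for some knot. More recently, Nogueira \cite{N25} gave a family of satellite knots with longitudinal essential surfaces of every type $(g,b)$ with $g,b\geq 1$. For the related problem in which the knot may vary with the surface, see Ozawa and Rodr\'iguez-Viorato \cite{OR}.

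The meridional and longitudinal examples cannot be merged by a connected sum, since a knot that bounds a once-punctured torus is prime. Our first theorem shows that one knot can nevertheless carry all of these surfaces.

\begin{thm}\label{main}
There are infinitely many prime knots whose exteriors each contain
\begin{itemize}
\item[(a)] a meridional essential surface of type $(g,2n)$ for all $g\geq 0$ and $n\geq 1$ with $(g,n)\neq(0,1)$;
\item[(b)] a longitudinal essential surface of type $(g,b)$ for all $g\geq 1$ and $b\geq 1$;
\item[(c)] a closed essential surface of every genus $g\geq 1$.
\end{itemize}
\end{thm}

\noindent By Gabai \cite{Gabai}, the exterior of a non-trivial knot has no essential planar surface with an odd number of boundary components. Hence every surface that is essential in the exterior of some non-trivial knot, apart from the annulus, is essential in each exterior of Theorem \ref{main}.

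These knots are satellites, as are those of \cite{N25}. Our second theorem gives the hyperbolic version of the result of \cite{N25}, together with all closed surfaces and all meridional surfaces with enough boundary components.

\begin{thm}\label{hyperbolic}
There are infinitely many hyperbolic knots in $S^3$ whose exteriors each contain
\begin{itemize}
\item[(a)] a meridional essential surface of type $(g,2n)$ for all $g\geq 0$ and $n\geq 42$;
\item[(b)] a longitudinal essential surface of type $(g,b)$ for all $g\geq 1$ and $b\geq 1$;
\item[(c)] a closed essential surface of every genus $g\geq 2$.
\end{itemize}
\end{thm}

\noindent Thus every surface that is essential in some hyperbolic knot exterior is essential in each of these, except possibly the planar surfaces with $4,6,\ldots,82$ boundary components. One would like to remove the exceptions from both theorems. This is impossible.

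\begin{thm}\label{obstruction}
Suppose that the exterior of a knot $K$ contains an essential surface of type $(1,b)$ with $b$ odd.
\begin{itemize}
\item[(a)] If it also contains an essential annulus, then $K$ is a trefoil.
\item[(b)] If $K$ is hyperbolic, then it contains no essential surface of type $(0,4)$.
\end{itemize}
\end{thm}

\noindent A trefoil exterior has no closed essential surface, so Theorem \ref{main} is optimal. By part (b), a hyperbolic knot exterior that misses only finitely many of the possible types must miss $(0,4)$. In particular, the conclusions of \cite{N21} and \cite{N25} cannot both hold for a hyperbolic knot. We do not determine the least possible set of exceptions in Theorem \ref{hyperbolic}, and we do not expect the constant $42$ to be sharp.

The paper is organized as follows. In Section \ref{construction} we place a curve on the boundary of two $3$-manifolds $U_1$ and $U_2$, whose embeddings in $S^3$ give the knots. The use of a composite companion in $U_1$ comes from \cite{N25}. In $U_2$ it is replaced by a solid torus attached twice to a thickened Seifert surface, which is what allows hyperbolicity; compare the handlebodies studied by Valdez-S\'anchez \cite{VS}. In Section \ref{surfaces} we build the surfaces by two classical operations, Haken sums and nested tubing (see \cite{Oertel,FF,N21}). We prove that they are essential using books of $I$-bundles \cite{CS} and a theorem of Myers \cite{Myers}. Section \ref{proofs} contains the proofs of the three theorems.

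We work in the smooth category, and manifolds are orientable. We write $N(\cdot)$ for a regular neighborhood and $E(K)$ for the exterior of $K$. Essential means incompressible, boundary incompressible and not boundary parallel. In a knot exterior, a connected incompressible surface of negative Euler characteristic is always essential.

\section{A construction of knots}\label{construction}

Let $F$ be a once-punctured torus, and let $\alpha,\beta\subset F$ be simple closed curves meeting transversely in one point. Put
$$Z=F\times[0,1],\qquad K=\partial F\times\{1/2\},\qquad B=N(\alpha)\times\{0\},$$
and let $P$ be the pair of pants complementary to $B$ in $F\times\{0\}$. We enlarge $Z$ in two ways to an oriented $3$-manifold with $K$ on its boundary.

\subsection*{The manifold $U_1$}
Let $Y$ be the exterior of a connected sum of two non-trivial knots. A decomposing annulus $A$ cuts $Y$ into non-trivial knot exteriors $E_1$ and $E_2$, and $\partial A=c_1\cup c_2$ cuts $\partial Y$ into two meridional annuli. Glue the one in $\partial E_1$ to $B$, and call the other one $C$. Set $U_1=Y\cup Z$. Thus $\partial E_1=A\cup B$ and $\partial E_2=A\cup C$.

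Let $D\subset Z$ be the product disk over an essential arc of $F$ that misses $N(\alpha)$. It meets $K$ in two points. The arc cuts $F$ into an annulus, so $D$ cuts $U_1$ into a manifold $U_1^0$ homeomorphic to $Y$. Hence $U_1$ is $U_1^0$ with a $1$-handle whose cocore is $D$.

The annuli $C$ and $C^*=N(\alpha)\times\{1\}$ are disjoint and meridional in $\partial U_1^0$, and each of the two annuli between them contains one foot of the handle. The curve $K$ separates $C$ from $C^*$ in $\partial U_1$. A core of $C$ and a core of $C^*$ cobound an annulus in $\partial U_1^0$. Pushing its interior into $U_1^0$ gives an annulus $\Lambda$ disjoint from $K$ and from the handle. It is incompressible in $U_1$, since its core is a meridian of $Y$.

\subsection*{The manifold $U_2$}
Let $W$ be a solid torus, and take two disjoint annuli in $\partial W$ whose cores run twice along $W$. Glue one of them to $B$ and the other to $A=N(\beta)\times\{1\}$. Set $U_2=W\cup Z$, and let $C$ be the pair of pants complementary to $A$ in $F\times\{1\}$.

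We now specify the gluing maps. Regard $F$ as $\mathbb R^2/\mathbb Z^2$ minus a small disk about the origin, with coordinates $(s,t)$. Let $\alpha=\{t=1/2\}$ and $\beta=\{s=1/2\}$, oriented by increasing $s$ and $t$. Consider fifteen disjoint arcs in $F$: seven parallel copies of $\{s=0\}$, seven parallel copies of $\{t=0\}$, and the diagonal $\delta=\{s=t\}$. Eight of them cross $\alpha$ and eight cross $\beta$. Only $\delta$ crosses both.

Take meridian disks $\Theta_1,\ldots,\Theta_4$ of $W$, in cyclic order, each meeting each of the two annuli in two spanning arcs. Choose the gluing maps so that:
\begin{itemize}
\item $\alpha$ and $\beta$ run along $W$ in the direction of this cyclic order;
\item the eight arcs crossing $B$, and the eight arcs crossing $A$, go to these spanning arcs;
\item $\delta\times\{0\}$ meets $\Theta_1$, and $\delta\times\{1\}$ meets $\Theta_3$.
\end{itemize}
The direction transverse to each core is then determined by orientability.

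\begin{lem}\label{disks}
The manifold $U_2$ contains disjoint disks $D_0$, $D_+$, $D_-$, meeting $K$ in $14$, $8$, $8$ points, which cut it into two balls $\Omega_+$ and $\Omega_-$. The sphere $\partial\Omega_\pm$ contains one copy of $D_0$ and both copies of $D_\pm$. In the remaining pair of pants of $\partial\Omega_\pm$, every arc of $K$ joins two different boundary circles, any two boundary circles are joined by some arc, and exactly one arc joins the two copies of $\partial D_\pm$.
\end{lem}

\begin{proof}
Consider the union of the disks $\Theta_i$ and the fifteen product disks over the arcs. The disk $\delta\times[0,1]$ joins $\Theta_1$ to $\Theta_3$. Every other product disk is attached to a single $\Theta_i$ along a single arc. So the union consists of three disks. The disk $D_0$ contains $\Theta_1$, $\Theta_3$ and seven product disks. The disks $D_+\supset\Theta_2$ and $D_-\supset\Theta_4$ contain four product disks each. Every product disk meets $K$ twice, which gives the intersection numbers.

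Let $W_i$ be the ball of $W$ between $\Theta_i$ and $\Theta_{i+1}$, with indices modulo $4$. The fifteen arcs cut $F$ into twelve rectangles and two hexagons, $H_+$ below the diagonal and $H_-$ above it. The prism over a rectangle is attached to a single $W_i$ along one disk. The hexagon $H_+$ follows $\delta$ along $\alpha$ and precedes $\delta$ along $\beta$, so $H_+\times[0,1]$ joins $W_1$ to $W_2$. Likewise $H_-\times[0,1]$ joins $W_4$ to $W_3$. Hence the three disks cut $U_2$ into two balls, $\Omega_+\supset W_1\cup W_2$ and $\Omega_-\supset W_3\cup W_4$, with the stated copies of the disks on their boundaries.

In a prism over a rectangle, the two arcs of $K$ join $D_0$ to a copy of $D_+$ or $D_-$. The prism $H_+\times[0,1]$ is adjacent to $D_0$, to the side of $D_+$ facing $W_1$, and to the side of $D_+$ facing $W_2$. Its three arcs of $K$ join these in pairs. The same holds for $H_-$.
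\end{proof}

Thus $U_2$ is a genus two handlebody, obtained from $U_2^0=\Omega_+\sqcup\Omega_-$ by attaching three $1$-handles. By Lemma \ref{disks}, $K$ is freely homotopic to a cyclically reduced edge loop in the spine dual to the three disks, and this loop makes a certain turn exactly once. Therefore
\begin{equation}\label{power}
\text{$K$ is non-trivial and is not a proper power in $\pi_1(U_2)$.}
\end{equation}

\subsection*{The embeddings}
Let $U$ be $U_1$ or $U_2$. Embed $U^0$ in $S^3$, preserving orientation, as the knot exterior $Y$ or as two balls. Its exterior $M$ is a solid torus or $S^2\times[0,1]$, respectively.

\begin{defn}
A \textit{system of arcs} is a collection $\Gamma$ of disjoint arcs properly embedded in $M$, one for each handle of $U$, joining the centers of the feet of that handle. Running the handles along $\Gamma$, with any framing, embeds $U$ in $S^3$ and makes $K$ a knot. We denote by $X$ the exterior of $\Gamma$ in $M$, which is the exterior of $U$ in $S^3$.
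\end{defn}

The surface $\partial X=\partial U$ is the union of two pairs of pants and three annuli, which we call the \textit{bands}. For $U_1$ the bands are $C$, $C^*$ and the side of the handle. For $U_2$ they are the sides of the three handles. In both cases $K$ meets the pairs of pants in essential arcs, so it is in minimal position with the boundary of each cocore. The manifold $X$ is irreducible, being a submanifold of $S^3$ with connected boundary.

\section{A construction of essential surfaces}\label{surfaces}

\subsection*{Books}
A \textit{book} is a connected $3$-manifold $L$ made of finitely many solid tori, the \textit{bindings}, and products $Q\times[0,1]$, the \textit{pages}. Here $Q$ is a compact connected surface with non-empty boundary and $\chi(Q)\leq0$. The components of $\partial Q\times[0,1]$ are the \textit{gates}. They are identified with disjoint annuli in the boundaries of the bindings, homotopically non-trivial in the bindings. We require every binding to have at least two gates.

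A properly embedded surface in $L$ is \textit{straight} if it is a union of levels $Q\times\{t\}$, $0<t<1$, and annuli in the bindings, each of one of the following kinds:
\begin{itemize}
\item it joins a gate to $\partial L$;
\item it has both boundary circles in gates, and its spanning arc is not homotopic in the binding, relative to its ends, into a gate.
\end{itemize}
An annulus joining two different gates is always of the second kind. In particular, a component of $\partial L$ pushed into $L$ is straight. We call a component $\Sigma$ of $\partial L$ \textit{collared} if the pages and bindings that meet it form a collar $\Sigma\times[0,1]$.

\begin{lem}\label{book}
Let $L$ be a book.
\begin{itemize}
\item[(i)] Every component of a straight surface, and of $\partial L$, is $\pi_1$-injective.
\item[(ii)] Let $\Sigma$ be collared, and let $S$ be straight with $\partial S\subset\Sigma$ and with no level in the collar. If a proper arc in $S$ is homotopic in $L$ into $\Sigma$, relative to its ends, then it is inessential in $S$.
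\item[(iii)] Suppose that every page has negative Euler characteristic. Then $\pi_1(L)$ has no subgroup $\mathbb Z^2$. If $\Sigma$ is collared, the spanning arc of any incompressible annulus with boundary in $\Sigma$ is homotopic into $\Sigma$ relative to its ends.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathcal T$ be the Bass--Serre tree of the splitting of $L$ along the gates. Its vertices are the lifts of the pages and bindings to the universal cover. A connected straight surface $S$ splits into levels and annuli, with a tree $\mathcal T_S$, and inclusion induces an equivariant map $\mathcal T_S\to\mathcal T$. This map is locally injective at the lift of a level, since a level is a deformation retract of its page. It is locally injective at the lift of an annulus by the definition of straight. Hence it is injective. An element of the kernel of $\pi_1(S)\to\pi_1(L)$ therefore acts trivially on $\mathcal T_S$, so it lies in the group of a level or of an annulus. These groups inject, which proves (i).

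If $\Sigma$ is collared, each lift $\widetilde\Sigma$ determines a subtree $\mathcal T(\widetilde\Sigma)$, spanned by the lifted pages and bindings of its collar. Different lifts give disjoint subtrees. In (ii), the lifted arc has both ends on one lift $\widetilde\Sigma$. The subtrees $\mathcal T_S$ and $\mathcal T(\widetilde\Sigma)$ share no page vertex, so they meet in a single binding vertex. By injectivity, both ends lie in the same lifted annulus of $S$, hence on the same boundary line of the universal cover of $S$. This proves (ii).

If $\chi(Q)<0$, the stabilizers of two different boundary lines of the universal cover of $Q$ intersect trivially. So in (iii) no non-trivial element fixes a path of $\mathcal T$ with a page vertex in its interior. A group $\mathbb Z^2$ acting on a tree either fixes a vertex or has a non-trivial element fixing a line. The latter is now excluded, and so is the former, because the vertex groups are free.

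Finally, an annulus violating (iii) gives a non-trivial element preserving two different lifts of $\Sigma$. This element fixes the shortest path between their subtrees. Both ends of that path are binding vertices, since a subtree $\mathcal T(\widetilde\Sigma)$ contains every edge at each of its page vertices. So the path has a page vertex in its interior, a contradiction.
\end{proof}

\subsection*{Spinning}
Let $G$ and $T$ be two-sided surfaces crossing in two circles $c_1,c_2$. Suppose that these circles cut $T$ into two pieces $T'$ and $T''$, and cut from $G$ a piece $B$ that leaves $T$ on the same side at both circles. Suppose also that each of $B$, $T'$, $T''$ is an annulus between $c_1$ and $c_2$, possibly with holes. We assume that the circles can be oriented so that each of the three annuli, with its holes filled in and suitably oriented, has boundary $c_1-c_2$.

Take $m\geq0$ parallel copies $T'_i\cup T''_i$ of $T$, numbered from the side of $B$. Let $T'_0$ and $T''_0$ both stand for $B$, and let $T'_{m+1}$ and $T''_{m+1}$ both stand for the rest of $G$. Resolve the intersections by joining
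$$T'_i \text{ to } T''_{i+1} \text{ near } c_1,\qquad T''_i \text{ to } T'_{i+1} \text{ near } c_2,\qquad 0\leq i\leq m.$$
Call the resulting embedded surface $G+mT$.

Starting from the two ends of $B$, we pass through the chains $T''_1,T'_2,T''_3,\ldots$ and $T'_1,T''_2,T'_3,\ldots$. So $B$ has been replaced by a single chain of $2m+1$ annuli with holes, which again has boundary $\pm(c_1-c_2)$ once the holes are filled in. Therefore $G+mT$ is homeomorphic to $G$ with $m|\partial T|$ additional holes.

\subsection*{Longitudinal and closed surfaces}
These surfaces lie inside $U$, and need only one hypothesis on the embedding.

\begin{prop}\label{longitudinal}
Suppose that $X$ is boundary irreducible. Then $K$ has genus one, and $E(K)$ contains longitudinal essential surfaces of all types $(g,b)$ with $g,b\geq1$ and closed essential surfaces of all genera $g\geq2$. If $U=U_1$, it also contains an essential torus. Moreover, $\partial U$ pushed off $K$ into $X$ is incompressible in $E(K)$.
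\end{prop}

\begin{proof}
In the case of $U_2$, widen $A$ and $B$ in $\partial W$ until they meet along two circles $c_1,c_2$. In both cases the surfaces $A,B,P,C$ then meet along $c_1$ and $c_2$ in this cyclic order, with $X$ between $P$ and $C$.

Let $L$ be a regular neighborhood in $S^3$ of $\partial Z\cup\partial Y\cup A$ for $U_1$, and of $\partial Z\cup W$ for $U_2$. This is a book. One binding is a neighborhood $V$ of $\partial F\times[0,1]$. For $U_1$, the other bindings are neighborhoods of $c_1$ and $c_2$, and the pages are thickenings of $A$, $B$, $C$, $P$ and $F\times\{1\}$. For $U_2$, the other binding is a neighborhood of $W$, and the pages are thickenings of $P$ and $C$. The exterior of $L$ consists of slightly smaller copies of $X$ and $Z$ and, for $U_1$, of $E_1$ and $E_2$. We denote the first two by $X'$ and $Z'$.

Let $E'=S^3-\operatorname{int}Z'$. It is obtained from $L$ by attaching boundary irreducible manifolds along components of $\partial L$. By Lemma \ref{book}(i), $\pi_1(L)$ injects in $\pi_1(E')$, and $\partial Z'$ is $\pi_1$-injective in $E'$. After pushing $K$ into $Z'$, we can regard $E'$ as $E(K)$ cut open along a genus one Seifert surface, with $O=V\cap\partial Z'$ a longitudinal annulus in $\partial E(K)$. The two copies of the Seifert surface are $\pi_1$-injective in $\partial Z'$. Hence $\pi_1(E')$ injects in $\pi_1(E(K))$, and $K$ is non-trivial. So every straight surface in $L$ with boundary in $O$ is incompressible in $E(K)$. This applies in particular to $\partial X'$, which proves the last assertion.

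Put $G=B\cup C$ and $T=A\cup P$, with $T'=A$ and $T''=P$. The orientation condition for spinning holds because $A\cup B$ and $B\cup P$ are orientable. The surface $T$ has type $(1,1)$. The surface $G$ has type $(1,0)$ for $U_1$ and $(1,1)$ for $U_2$. So $G+mT$ has type $(1,m)$ or $(1,m+1)$, respectively. We take it in $L$, with its boundary on the gates of $V$.

We check the annuli of $G+mT$ in the other bindings. For $U_1$, they all join different gates. The same holds for $U_2$, with one exception when $m\geq2$: the annulus $B\cup T'_1$ has both ends in the gate of $P$ at $c_1$. Its spanning arc closes up in that gate to a loop which goes around $\partial W$ and crosses $c_1$ once. This loop is an odd multiple of the generator of $\pi_1(W)$, whereas loops in the gate are even multiples. So this annulus is also allowed in a straight surface.

The binding $V$ has two gates. The first belongs to the page $P$ and contains $m$ boundary circles of $G+mT$. Fix $k$ with $0\leq k\leq m$. Add to $G+mT$ parallel copies of $F\times\{1\}$ in a thin collar of $\partial Z'$. We add $k$ copies for $U_1$, and $\max(k-1,0)$ copies for $U_2$. If $k\geq1$, the second gate of $V$ now contains exactly $k$ circles. Join them, by nested annuli in $V$ parallel to $V\cap\partial X'$, to the $k$ circles of the first gate that are nearest to $X'$. Extend all remaining circles to $O$ by annuli in $V$. The result is a connected straight surface.

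For $U_1$, each of the $k$ annuli caps a hole of $G+mT$ with a once-punctured torus. The result is orientable, of type $(k+1,m-k)$.

For $U_2$ and $k=0$, the type is $(1,m+1)$. For $U_2$ and $k\geq1$, the annulus nearest to $X'$ joins the boundary circle in $C$ to the one in $T''_m$. The pieces $C$ and $T''_m$ are already joined near $c_2$, and together with the new annulus they form a surface parallel into $\partial X'$. So the orientation of $G+mT$ extends over this annulus. The other $k-1$ annuli cap holes with once-punctured tori. The type is again $(k+1,m-k)$.

As $k$ and $m$ vary we obtain all the stated types. For $U_1$ and $k=m=0$ we obtain the incompressible torus $\partial Y$. It is not boundary parallel, since the side containing $K$ contains the incompressible genus two surface $\partial X'$.
\end{proof}

\subsection*{Meridional surfaces}
We now choose $\Gamma$. Our tool is the following theorem, stated in the form we need.

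\begin{thm}[Myers {\cite[Theorem 1.1]{Myers}}]\label{myers}
Let $Q$ be a compact connected orientable $3$-manifold. Let $J$ be a non-empty collection of disjoint proper arcs in $Q$ meeting every sphere component of $\partial Q$ in at least two points. Then $J$ is homotopic, relative to its ends, to a collection of disjoint arcs whose exterior is irreducible and boundary irreducible, and in which every incompressible annulus or torus is boundary parallel.
\end{thm}

\begin{defn}
A \textit{base surface} is a surface $S$ properly embedded in $M$ and transverse to $\Gamma$, which is closed or, if $U=U_1$, may be bounded by one core of $C$ and one core of $C^*$. A \textit{marking} of $S$ is a simple closed curve $\gamma\subset\operatorname{int}S$ passing through exactly one point of $S\cap\Gamma$. The arc of $\Gamma$ through that point is the \textit{marked arc}. The \textit{regions} of $S$ are the components of $S-(\Gamma\cup\gamma)$, where $\gamma=\emptyset$ if $S$ is unmarked.
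\end{defn}

Suppose that $S\subset X$ is a surface whose boundary consists of meridians of arcs of $\Gamma$, possibly together with one core of $C$ and one core of $C^*$. Cap it off with parallel copies of the cocores and, if needed, with $\Lambda$. We denote by $\widehat S$ the resulting closed surface in $S^3$. It is transverse to $K$, and its existence shows that $S$ is orientable.

\begin{prop}\label{exterior}
Let $S_1,\ldots,S_r$ be disjoint base surfaces, some of them marked. Suppose that $\Gamma$ meets every component of $M-\bigcup S_i$ and that every region has $\chi\leq0$. Then $\Gamma$ can be changed, without changing the intersection of any of its arcs with the $S_i$, so that the following hold.
\begin{itemize}
\item[(i)] $X$ is boundary irreducible, and each $S_i\cap X$ is incompressible and boundary incompressible in $X$.
\item[(ii)] If $S_i$ is marked, then for all $k,j\geq0$ there is an incompressible and boundary incompressible surface $S_i(k,j)$ in $X$ that differs from $S_i\cap X$ as follows. The marked component has $k$ more handles and $2j$ more boundary circles, which are meridians of the marked arc.
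\item[(iii)] If $S_i$ is an unmarked sphere bounding a ball in $M$ that contains no other base surface, then this ball contains a closed connected surface which is incompressible in $X$ and bounds a submanifold of $X$ inside the ball.
\item[(iv)] If every region has $\chi<0$, then $X$ contains no incompressible torus and no essential annulus.
\end{itemize}
\end{prop}

\begin{proof}
For each marked $S_i$, let $T_i$ be the boundary of a thin tubular neighborhood of its marking. It meets $S_i$ in two circles. These cut an annulus $B_i$ from $S_i$, and cut $T_i$ into annuli $T_i'$ and $T_i''$. The marked arc crosses $T_i'$, $B_i$, $T_i''$ consecutively, once each.

Call \textit{chambers} the components of the exterior in $M$ of $\partial M\cup\bigcup S_i\cup\bigcup T_i$. There are two solid torus chambers for each marking, and one more chamber for each component of $M-\bigcup S_i$. So $\Gamma$ meets every chamber.

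Let $L$ be a regular neighborhood in $X$ of the union of $\partial X$ and the surfaces $S_i\cap X$ and $T_i\cap X$. It is a book. Its bindings are the collars of the three bands and the neighborhoods of the circles $S_i\cap T_i$. Its pages are the collars of the two pairs of pants of $\partial X$, and the thickenings of the regions and of the once-punctured annuli $B_i,T_i',T_i''$. The component $\partial X$ of $\partial L$ is collared.

The components of the closure of $X-L$ are the exteriors of $\Gamma$ in the chambers. Their boundary components are components of $\partial L$, so none is a sphere. Hence every sphere in the boundary of a chamber meets $\Gamma$, in at least two points: a sphere met only once would split off a disk from $\partial L$ bounded by an essential curve of a binding, which is impossible as the pages have $\chi\leq 0$. Apply Theorem \ref{myers} in each chamber. This does not change the book $L$.

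Now $X$ is obtained from $L$ by attaching boundary irreducible manifolds along components of $\partial L$. So $\pi_1(L)$ injects in $\pi_1(X)$, and all components of $\partial L$ are incompressible in $X$. This gives (iii) and the boundary irreducibility of $X$. By Lemma \ref{book}(i) and (ii), a straight surface with boundary in $\partial X$ and no level in the collar is incompressible and boundary incompressible in $X$. This gives the rest of (i).

For (ii), let $m=k+j$ and form $(S_i\cap X)+m(T_i\cap X)$. It is homeomorphic to $S_i\cap X$ with $2m$ more holes. Near the circles $S_i\cap T_i$, all of its annuli join different gates. It enters the binding of the marked arc through three consecutive gates, those of $T_i'$, $B_i$ and $T_i''$, in $m$, $1$ and $m$ circles. Inside this binding, join the last $k$ circles of the first gate to the next $k$ circles by nested annuli. Extend all other circles to $\partial X$. Each nested annulus joins two different gates, so the resulting surface $S_i(k,j)$ is straight. It is orientable, and it has gained $k$ handles and $2m-2k=2j$ boundary circles.

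For (iv), every page has $\chi<0$, so no component of $\partial L$ is a torus. Take an incompressible torus or an essential annulus in $X$, and isotope it to meet $\partial L-\partial X$ minimally. Any piece of it in the exterior of $\Gamma$ in a chamber would be an incompressible annulus or torus. Such an annulus is boundary parallel, contrary to minimality, and there is no such torus. So the surface lies in $L$. By Lemma \ref{book}(iii) it is an annulus whose spanning arc is homotopic into $\partial X$. As $X$ is irreducible and boundary irreducible, this annulus is boundary parallel, a contradiction.
\end{proof}

\begin{prop}\label{meridional}
If $S$ is one of the surfaces in Proposition \ref{exterior}(i) or (ii), then $\widehat S\cap E(K)$ is incompressible in $E(K)$.
\end{prop}

\begin{proof}
Let $R=\partial U\cap E(K)$, which is incompressible by Proposition \ref{longitudinal}. The only closed curves that can occur in $\widehat S\cap R$ are cores of $C$ and $C^*$, and these do not bound disks in $R$.

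Suppose that there is a compressing disk $\Delta_0$. Choose it to minimize first $|\partial\Delta_0\cap R|$ and then $|\Delta_0\cap R|$. A closed curve of $\Delta_0\cap R$ would bound a disk in $R$ disjoint from $\widehat S$, and surgery along an innermost such disk would contradict minimality. Also $\Delta_0\cap R\neq\emptyset$, since $S$ is incompressible in $X$ and $\widehat S\cap U$ is incompressible in $U$. So $\Delta_0$ has an outermost subdisk $\Delta$, bounded by arcs $\lambda\subset\widehat S$ and $\mu\subset R$.

We show that $\lambda$ cuts off a disk from $S$, or from $\widehat S\cap U$, whose remaining boundary arc misses $K$. An isotopy of $\partial\Delta_0$ across that disk then reduces $|\partial\Delta_0\cap R|$, which is a contradiction.

Suppose first that $\Delta\subset X$. As $S$ is boundary incompressible, $\lambda$ cuts off a disk from $S$ together with an arc $\nu\subset\partial S$. The loop $\mu\cup\nu$ is null-homotopic in $X$, hence in $\partial X$. Each circle of $\partial S$ is in minimal position with $K$, so in the universal cover of $\partial X$ its lifts cross each lift of $K$ at most once. Since $\mu$ misses $K$, so does $\nu$.

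Suppose next that $\Delta\subset U=U_1$. The ends of $\lambda$ lie in the same component of $\partial U_1-K$. So they lie on the same boundary circle of $\Lambda$, or on the same one of the two arcs into which $K$ cuts the boundary of a copy of $D$. In either case $\lambda$ cuts off a disk as required.

Suppose finally that $\Delta\subset U=U_2$. We may assume that $\lambda$ lies in one of the disks of $\mathcal D=D_0\cup D_+\cup D_-$. By Lemma \ref{disks}, the curves $K\cup\partial\mathcal D$ cut $\partial U_2$ into rectangles and hexagons. The sides of such a polygon that lie in $\partial\mathcal D$ belong to different boundary circles of its pair of pants. Homotope $\mu$ in $R$, fixing its ends, so that its interior crosses $\partial\mathcal D$ as few times as possible.

If $\mu$ is not homotopic in $R$ into $\partial\mathcal D$, then each of its subarcs joins two different sides of a polygon. A lift of $\mu$ then follows a path without backtracking in the tree dual to the lifts of $\mathcal D$. So its ends lie on different lifts of $\mathcal D$, which is impossible because $\mu$ is homotopic to $\lambda$. Thus the ends of $\lambda$ lie on one arc of $\partial\mathcal D-K$, and $\lambda$ cuts off a disk as required.
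\end{proof}

\section{Proofs of the theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Take $U=U_1$. Then $M$ is a solid torus, $C$ and $C^*$ are meridional annuli of $M$, and $\Gamma$ is a single arc.

Let $S_5$ be an annulus parallel to the annulus of $\partial M$ that runs from a core of $C$ to a core of $C^*$ and contains the first foot of the handle. Let $S_4$ be a pair of meridian disks of $M$, disjoint from $S_5$ and bounded by cores of $C$ and $C^*$. It cuts $M$ into two balls, one containing $S_5$ and the other containing the second foot. In the first ball, beyond $S_5$, take spheres $S_1,S_2$ and a torus $S_3$, lying in disjoint small balls.

Choose $\Gamma$ as follows. It leaves the first foot and crosses $S_5$ once. It then crosses $S_1$, $S_2$, $S_3$ in $2$, $4$, $2$ points. It goes through one disk of $S_4$ and back, and finally goes through the other disk to the second foot.

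Leave $S_1$ unmarked. Mark $S_2$ by a curve that separates the three remaining points of $\Gamma$, mark $S_3$ by a non-separating curve, and mark $S_5$ by a core. Mark $S_4$ by a curve in the twice-punctured disk that passes through one puncture and encloses the other. Every region has $\chi\leq0$, so Proposition \ref{exterior} applies.

Each copy of $D$ meets $K$ twice, and $\Lambda$ misses $K$. So Proposition \ref{meridional} gives connected meridional incompressible surfaces of the following types, for all $k,j\geq0$:
$$
\begin{array}{c|c|c|c|c}
S_1&S_2(k,j)&S_3(k,j)&S_4(k,j)&S_5(k,j)\\ \hline
(0,4)&(k,\,8+4j)&(k+1,\,4+4j)&(k,\,6+4j)&(k+1,\,2+4j)
\end{array}
$$
They all have negative Euler characteristic, so they are essential, and they include all the types in (a). Proposition \ref{longitudinal} gives (b) and (c). The knot has genus one, so it is prime.

To get infinitely many knots, add to the base surfaces $\ell$ unmarked spheres bounding disjoint small balls, and let $\Gamma$ cross each of them in four points. Proposition \ref{exterior}(iii) gives $\ell$ disjoint closed incompressible surfaces in $X$. They are incompressible in $E(K)$ by the last assertion of Proposition \ref{longitudinal}. No two are parallel, since the region between them contains $\partial E(K)$. By Kneser--Haken finiteness \cite{Jaco}, a given knot arises for only finitely many values of $\ell$.
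\end{proof}

\begin{proof}[Proof of Theorem \ref{hyperbolic}]
Take $U=U_2$. Then $M=S^2\times[0,1]$, and $\Gamma$ consists of three arcs $e_0,e_+,e_-$ dual to $D_0,D_+,D_-$. The arc $e_0$ joins $\Omega_+$ to $\Omega_-$, and $e_\pm$ has both ends on $\Omega_\pm$. Write the following ten integers as $n=7y+8x$:
$$
\begin{array}{c|cccccccccc}
n&42&43&44&45&46&47&48&49&50&57\\ \hline
y&6&5&4&3&2&1&0&7&6&7\\
x&0&1&2&3&4&5&6&0&1&1
\end{array}
$$
We choose disjoint spheres $S_n$ and the system $\Gamma$ so that $S_n$ meets $e_0$ in $y$ points, meets $e_+$ in $2x$ points, and misses $e_-$. For $y$ odd, take concentric spheres separating $\Omega_+$ from $\Omega_-$, with $S_{49}$ farthest from $\Omega_+$. For $y$ even, take spheres bounding disjoint balls in the component adjacent to $\Omega_+$. Let $e_0$ cross each concentric sphere once, and let $e_+$ cross each of them twice, except for $S_{49}$. Then create the remaining intersection points in pairs by finger moves.

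Each sphere meets $\Gamma$ in at least six points. When $x\geq1$, mark $S_n$ by a curve through a point of $e_+$ that leaves at least two points of $\Gamma$ on each side. Every region has $\chi<0$, and we apply Proposition \ref{exterior}.

By Lemma \ref{disks} and Proposition \ref{meridional}, the sphere $S_n$ gives a meridional essential surface of type $(0,14y+16x)=(0,2n)$. When $S_n$ is marked, $S_n(k,j)$ gives one of type $(k,2(n+8j))$. To obtain every genus for the two remaining values $n=42$ and $n=49$, we also mark $S_{42}$ and $S_{49}$, now by a curve through a point of $e_0$ that leaves at least two points of $\Gamma$ on each side. Their regions still have $\chi<0$, so we may include these markings from the start. The surfaces $S_{42}(k,0)$ and $S_{49}(k,0)$ give the types $(k,84)$ and $(k,98)$.

The other eight values of $n$ represent all residues modulo $8$. Every integer $n\geq42$ other than $42$ and $49$ is one of them plus a non-negative multiple of $8$. This proves (a), and Proposition \ref{longitudinal} gives (b) and (c).

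We show that $K$ is hyperbolic. Push $K$ into the interior of $U_2$. The surface $\partial X$ is incompressible in $E(K)$, so by Proposition \ref{exterior}(iv) every incompressible torus in $E(K)$ can be isotoped into $U_2\cap E(K)$. Cutting this manifold along the annulus traced by $K$ gives back $U_2$. Hence its fundamental group is
$$\pi_1(U_2)*_{\langle K\rangle}\pi_1(\partial E(K)).$$
By \eqref{power}, the subgroup $\langle K\rangle$ is malnormal in the free group $\pi_1(U_2)$. So in the Bass--Serre tree of this amalgam, no non-trivial element fixes a path with a $\pi_1(U_2)$-vertex in its interior. As in the proof of Lemma \ref{book}(iii), every subgroup $\mathbb Z^2$ fixes a vertex, and so is conjugate into $\pi_1(\partial E(K))$. Therefore the torus is boundary parallel. The knot is neither trivial nor a torus knot, since $E(K)$ contains a closed incompressible surface of genus two. By Thurston's theorem \cite{Thurston}, $K$ is hyperbolic.

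Adding $\ell$ spheres that meet $\Gamma$ in four points each keeps all regions of negative Euler characteristic. As in the proof of Theorem \ref{main}, this yields infinitely many knots.
\end{proof}

\begin{proof}[Proof of Theorem \ref{obstruction}]
The given surface shows that $K$ is non-trivial. Since $b$ is odd, the surface is non-separating and longitudinal, and it caps off to a non-separating torus in the $0$-surgery on $K$. Gabai \cite[Corollary 8.3]{Gabai} proved that the genus of a knot is the least genus of a closed orientable non-separating surface in its $0$-surgery. So $K$ has genus one.

(a) A knot with an essential annulus in its exterior is composite, a cable of a non-trivial knot, or a torus knot. The first two kinds have genus at least two, and the only torus knots of genus one are the trefoils.

(b) Suppose that $Q$ is an essential four-punctured sphere. Its slope is meridional or integral by Gordon and Luecke \cite{GL}. It is not integral by Gordon's appendix to \cite{KO}. So $Q$ extends to a sphere meeting $K$ in four points. The rest of the argument is elementary and may be known to experts; compare \cite{MO}.

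Let $F$ be a genus one Seifert surface meeting $Q$ minimally. Then $F\cap Q$ consists of two arcs and some closed curves, all essential in $F$. Two non-parallel essential arcs would cut $F$ into a single disk. There would then be no closed curves, and $F\cap Q$ would not separate $F$, although $Q$ separates $E(K)$. So the two arcs are parallel in $F$. The rectangle between them extends to a band $\Delta$ in one of the two balls bounded by the sphere, and the long sides of $\Delta$ are the two strings of $K$ in that ball.

Let $Y$ be the exterior of $\Delta$ in the ball. If $Y$ were a solid torus, the two strings would form a trivial tangle and $Q$ would be compressible. So $Y$ is a non-trivial knot exterior, and its complement is a solid torus $V$ containing $K$. A curve in $Q$ encircling one end of $\Delta$ is essential in $Q$, and it bounds a meridian disk of $V$ that meets $K$ twice. As $Q$ is $\pi_1$-injective, this curve is not null-homotopic in $E(K)$, so $\partial V$ is incompressible in $E(K)$. The winding number of $K$ in $V$ is even, so $\partial V$ is not boundary parallel. This contradicts the hyperbolicity of $K$.
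\end{proof}

\end{document}
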